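\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newtheorem{theorem}{{\bf Theorem}}[section]
\newtheorem{conjecture}[theorem]{{\bf Conjecture}}
\newtheorem{corollary}[theorem]{{\bf Corollary}}
\newtheorem{lemma}[theorem]{{\bf Lemma}}
\newtheorem{question}[theorem]{{\bf Question}}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Sq}{\operatorname{Sq}}

\begin{document}

\title{A characterization of tightly triangulated $3k$-manifolds without middle homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-10mm}

\begin{abstract}
Bagchi, Datta and Spreer showed that the $\FF$-tight triangulated closed 3-manifolds are exactly the $\FF$-orientable, neighbourly, stacked ones. We show that this is the first case of a theorem in every dimension $3k$. If $d\geq 3k$, then an $\FF$-tight closed $d$-manifold with no homology strictly between degrees $k$ and $d-k$ is $k$-stacked. When the reduced homology also vanishes below degree $k$, tightness is equivalent to being $\FF$-orientable, $(k+1)$-neighbourly and $k$-stacked. The bound $3k$ cannot be replaced by $3k-1$. We also prove that a $\ZZ_2$-tight triangulation of $S^k\times S^m$, $k<m$, has $k+2m+4$ vertices, as conjectured by K\"uhnel and Lutz.
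\end{abstract}

\noindent {\small {\em MSC 2020\,:} 57Q15, 05E45.

\noindent {\em Keywords:} Tight triangulations; Stacked manifolds; Neighbourly manifolds; Sphere products.}

\section{Introduction}

Simplicial complexes are finite and abstract, and homology is taken over a field $\FF$. We write $V(X)$ for the vertex set of a complex $X$, $f_0(X)$ for its size, and $X[A]$ for the subcomplex induced on $A\subseteq V(X)$. A {\em missing face} of $X$ is a minimal subset of $V(X)$ which is not a face. We call $X$ {\em $j$-neighbourly} if all sets of at most $j$ vertices are faces.

A {\em closed homology $d$-manifold} is a complex in which the link of each non-empty face $\sigma$ has the homology of $S^{d-|\sigma|}$. In a {\em homology $d$-manifold with boundary}, which is pure of dimension $d$, links may also be acyclic. The faces with acyclic links, together with $\emptyset$, must then form a closed homology $(d-1)$-manifold, the {\em boundary}. Triangulated manifolds are examples. A connected closed homology $d$-manifold $M$ is {\em $\FF$-orientable} if $H_d(M)\neq0$.

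A connected complex $X$ is {\em $\FF$-tight} \cite{Ku} if $H_*(X[A])\to H_*(X)$ is injective for all $A\subseteq V(X)$. Besides their conjecture on minimality, K\"uhnel and Lutz \cite{KL} proposed the following.

\begin{conjecture}[K\"uhnel--Lutz]\label{conj:KL}
A combinatorial triangulation of $S^k\times S^m$, $k\leq m$, is tight if and only if it has $k+2m+4$ vertices.
\end{conjecture}

As in Murai and Nevo \cite{MN}, a homology $(d+1)$-manifold with boundary is {\em $k$-stacked} if its faces of dimension $\leq d-k$ all lie in the boundary. A closed homology $d$-manifold is {\em $k$-stacked} if it is such a boundary. For $k=1$ this is the usual notion of a stacked triangulated manifold (see \cite{DM}). Our main result is the following.

\begin{theorem}\label{theo:main}
Let $k\geq1$ and $d\geq 3k$. Let $M$ be a connected closed homology $d$-manifold with $H_j(M)=0$ for $k<j<d-k$.
\begin{enumerate}[{\rm (a)}]
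\item $M$ is $\FF$-tight if and only if it is $\FF$-orientable and bounds an $\FF$-tight, $k$-stacked homology $(d+1)$-manifold.
\item If also $H_j(M)=0$ for $0<j<k$, then $M$ is $\FF$-tight if and only if it is $\FF$-orientable, $(k+1)$-neighbourly and $k$-stacked.
\end{enumerate}
\end{theorem}

For $k=1$ and $d=3$ the homological hypotheses are empty, and (b) is the theorem of Bagchi, Datta and Spreer \cite{BDS2}. The case $k=1$, $d\geq4$ is due to Datta and Murai \cite{DM}. The ``if'' part of (b) is due to Bagchi \cite{Ba} when $d\neq2k+1$. For sphere products with $d>3k$, Murai \cite{Mu} obtained the number of vertices from bounds on graded Betti numbers, and our treatment of $d>3k$ is a topological version of that approach.

The main work concerns $d=3k$. Here one has to rule out induced $(k+1)$-neighbourly $2k$-manifolds which are not spheres. For $k=1$, the proof in \cite{BDS1,BDS2} rests on a classification of the possible vertex links and on Kuratowski's theorem. We replace both by a structure theorem valid for all $k$ (Theorem \ref{theo:structure}), whose proof compares the intersection forms of these submanifolds.

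Theorem \ref{theo:main} has a topological and a numerical consequence.

\begin{corollary}\label{coro:cup}
If $M$ is as in Theorem $\ref{theo:main}$ and is $\FF$-tight, then every product of classes of degree $\leq k$ in $H^*(M)$ with total degree $>k$ is zero. In particular, $\mathbb{CP}^3$, $\mathbb{HP}^3$ and $S^k\times S^k\times S^k$ have no tight triangulation over any field.
\end{corollary}

\begin{corollary}\label{coro:number}
If $M$ is as in Theorem $\ref{theo:main}\,{\rm (b)}$ and is $\FF$-tight, then
\begin{equation}\label{eq:number}
\binom{f_0(M)-d+k-2}{k+1}=\binom{d+2}{k+1}\beta_k(M;\FF).
\end{equation}
\end{corollary}

The proof gives \eqref{eq:number} for every $(k+1)$-neighbourly, $k$-stacked $M$ with $d>2k$. The 13-vertex triangulation of $SU(3)/SO(3)$ in \cite{KL} is $\ZZ_2$-tight and 3-neighbourly, with $\beta_2=1$. It violates \eqref{eq:number}, since $56\neq35$. So Theorem \ref{theo:main} fails for $k=2$, $d=3k-1$. When $\beta_k=1$, we can show in all dimensions that an exception must resemble this one.

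\begin{theorem}\label{theo:product}
Let $M$ be an $\FF$-tight triangulated closed manifold with the homology of $S^k\times S^m$, where $1\leq k<m$. If $f_0(M)\neq k+2m+4$, then $m<2k$, $f_0(M)=3m+4$, and one of the following holds.
\begin{enumerate}[{\rm (i)}]
\item ${\rm char}(\FF)=2$ and $\Sq^{m-k}:H^k(M;\ZZ_2)\to H^m(M;\ZZ_2)$ is non-zero.
\item ${\rm char}(\FF)\neq2$ and $m-k$ is even.
\end{enumerate}
\end{theorem}

Steenrod squares of positive degree vanish on $S^k\times S^m$. Hence the ``only if'' part of Conjecture \ref{conj:KL} holds over $\ZZ_2$ for all $k<m$. Murai \cite{Mu} proved this part for $m>2k$.

We do not settle the range $2k<d<3k$ for arbitrary Betti numbers, and we do not know whether case (ii) occurs.

\begin{question}
Does Theorem $\ref{theo:main}$ hold for all $d>2k$ when ${\rm char}(\FF)=0$?
\end{question}

\section{Proofs}

We abbreviate $A\cup\{v\}$, $A\setminus\{v\}$ and $A\setminus B$ to $A+v$, $A-v$ and $A-B$. Induction with the Mayer--Vietoris sequence gives the following fact.

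\medskip\noindent
(MV) {\em If a complex $K_0$ includes into every intersection of some of the complexes $K_1,\dots,K_s$ by a homology isomorphism, then so it does into their union.}

\medskip
Up to the end of the proof of Theorem \ref{theo:structure}, $N$ is a connected complex with the following properties, where $A\subseteq V(N)$ is arbitrary.
\begin{enumerate}[(N1)]
\item Every missing face of $N$ has at most $k+2$ vertices.
\item $H_j(N[A])\to H_j(N)$ is injective for $j\leq k$.
\item $H_j(N[A])=0$ for $k<j<2k$.
\end{enumerate}
We regard $H(A):=H_k(N[A])$ as a subspace of $H_k(N)$. The boundary of a missing face $\rho$ with $k+2$ vertices gives a non-zero class $[\rho]$, which spans $H(\rho)$. Suppose that $N[A]$ is $(k+1)$-neighbourly and $x\in A$. Coning from $x$ shows that
\begin{equation}\label{eq:span}
H(A)\text{ is spanned by the classes of the missing faces }\rho\text{ with }x\in\rho\subseteq A.
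\end{equation}
By (N1), such a set $A$ is a face if and only if $H(A)=0$.

We view classes $\alpha\in H^k(N)$ as linear forms on $H_k(N)$. For $z\in H_{2k}(N[W])$, the cap product $\alpha\frown z\in H(W)$ can be computed, in any ordering of the vertices, by the rule
\[
a\frown[v_0\cdots v_{2k}]=a([v_k\cdots v_{2k}])\,[v_0\cdots v_k].
\]
If $\alpha$ vanishes on $H(A)$, choose a cocycle $a$ vanishing on $N[A]$ and put the vertices of $A$ last. This shows:
\begin{equation}\label{eq:cap}
\text{if $\alpha$ vanishes on $H(A)$, then }\alpha\frown z\in H(W-A).
\end{equation}

For $\emptyset\neq\sigma\subseteq A$, let $K(A,\sigma)=\bigcup_{y\in\sigma}N[A-y]$. It consists of the faces in $A$ which do not contain $\sigma$. Thus it equals $N[A]$ if $\sigma$ is not a face. If $\sigma$ is a face, then $H_i(N[A],K(A,\sigma))\cong\widetilde H_{i-|\sigma|}(\lk_{N[A]}\sigma)$. The first lemma is a topological counterpart of the subadditivity of shifts in free resolutions (cf.\ \cite{HS,Mu}).

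\begin{lemma}\label{lem:mv}
Let $j>k$ and $j\geq k+|\sigma|-1$. Assume that $H_i(N[B])=0$ whenever $k<i<j$ and $\sigma\not\subseteq B\subseteq A$. Then $H_j(K(A,\sigma))$ is spanned by the images of the spaces $H_j(N[A-y])$, $y\in\sigma$.
\end{lemma}

\begin{proof}
We use induction on $|\sigma|$, the case $|\sigma|=1$ being trivial. For $y\in\sigma$, the complex $K(A,\sigma)$ is the union of $N[A-y]$ and $K(A,\sigma-y)$, which meet in $K(A-y,\sigma-y)$. It suffices to show that the connecting map into $H_{j-1}(K(A-y,\sigma-y))$ is zero. If $j-1>k$, this space vanishes by induction. If $j-1=k$, then $|\sigma|=2$ and the space is $H(A-\sigma)$, which injects into $H(A-y)$.
\end{proof}

Let $A$ be minimal such that $N[A]$ has homology above degree $k$, and take for $\sigma$ a missing face in $A$. By Lemma \ref{lem:mv} and (N3), the homology of $N[A]$ above degree $k$ lies entirely in degree $2k$.

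\begin{lemma}\label{lem:cap}
Let $\rho\subseteq A$ be a missing face. Suppose that $z\in H_{2k}(N[A])$ is not in the span of the images of the spaces $H_{2k}(N[A-y])$, $y\in\rho$. Then $|\rho|=k+2$, and some $\alpha$ vanishing on $H(A-\rho)$ satisfies $\alpha\frown z=[\rho]$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:mv} gives $|\rho|=k+2$. Write $\rho=\{y_0,\dots,y_{k+1}\}$, and put
\[
B=A-\rho,\qquad \rho_s=\{y_s,\dots,y_{k+1}\},\qquad K_s=K(B\cup\rho_s,\rho_s).
\]
Then $K_s$ is the union of $N[B\cup\rho_{s+1}]$ and $K(B\cup\rho_s,\rho_{s+1})$, which meet in $K_{s+1}$. Up to sign, the connecting map $H_{2k-s}(K_s)\to H_{2k-s-1}(K_{s+1})$ sends a cycle to its link at $y_s$. By Lemma \ref{lem:mv} and (N3), this map does not kill $z$ for $s=0$, and it is injective for $0<s<k$. So the link $\ell$ of $y_0\cdots y_{k-1}$ in a cycle representing $z$ is non-zero in $H_k(K_k)$. As it comes from a connecting map, $\ell$ is zero in $H_k(N)$.

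Now $K_k=N[B+y_k]\cup N[B+y_{k+1}]$. By (N2), $\ell$ is a sum of classes $c\in H(B+y_k)$ and $c'\in H(B+y_{k+1})$. In $H_k(N)$ we have $c'=-c$. Hence $c\notin H(B)$, since otherwise $\ell$ would vanish in $H_k(K_k)$. Choose a cocycle $a$ which vanishes on $N[B]$ and has $a(c)\neq0$.

The part of $a$ on the faces through $y_k$ is a cocycle of $K_k$, and its value on $\ell$ is $a(c)$. Order the vertices as $y_0<\dots<y_{k+1}<B$. Then this value is, up to sign, the coefficient of $[y_0\cdots y_k]$ in $a\frown z$. So $a\frown z$ is a non-zero cycle supported on $\rho$, and we rescale $a$.
\end{proof}

Call $W\subseteq V(N)$ a {\em core} if $H_{2k}(N[W])$ is not spanned by the images of the spaces $H_{2k}(N[W-y])$, $y\in W$. Every class in $H_{2k}(N[A])$ is a sum of classes coming from cores in $A$. By the remark after Lemma \ref{lem:mv}, a set which contains no core has no homology above degree $k$. For $k=1$, part (b) of the next lemma corresponds to \cite[Theorem 3.5]{BDS1}.

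\begin{lemma}\label{lem:core}
Let $W$ be a core and $Y=N[W]$.
\begin{enumerate}[{\rm (a)}]
\item $Y$ is $(k+1)$-neighbourly and $H(W)\neq0$. For $0\neq z\in H_{2k}(Y)$, the formula $\langle\alpha\frown z,c\rangle=\alpha(c)$ defines a non-degenerate, symmetric or skew form on $H(W)$. It satisfies $H(A)^\perp=H(W-A)$ for all $A\subseteq W$.
\item $W$ contains no other core, and $Y$ is an $\FF$-orientable closed homology $2k$-manifold.
\item $H(W-\sigma)=H(W)$ for each face $\sigma$ of $Y$. Hence $W$ is not a union of two faces, and $|W|\geq3k+3$.
\item For each $y\in W$ there is a {\em linked pair at $y$}, that is, a pair of missing faces of $Y$ with $\rho\cap\rho'=\{y\}$ and $\langle[\rho],[\rho']\rangle\neq0$.
\item For distinct $y,t\in W$, there are distinct facets $\eta+t$ and $\eta+s$ of $Y$ which avoid $y$ and have a common $(2k-1)$-face $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
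First take $z$ outside the span in the definition of a core. Part (b) will show that every non-zero $z$ has this property.

(a) Since $W$ is not a face, it contains a missing face. By Lemma \ref{lem:cap}, each missing face $\rho\subseteq W$ has $k+2$ vertices, and $[\rho]=\alpha_\rho\frown z$ for some $\alpha_\rho$ vanishing on $H(W-\rho)$. By \eqref{eq:span}, the map $\alpha\mapsto\alpha\frown z$ from $H(W)^*$ to $H(W)$ is onto, and hence bijective. By \eqref{eq:span} and \eqref{eq:cap}, it takes the annihilator of $H(A)$ onto $H(W-A)$. The symmetry is that of the cup product.

(b) Suppose that $W'\subsetneq W$ is a core, with a class $z'$ as above, and let $u\in W-W'$. The forms $\alpha_\rho$ with $u\in\rho$ span $H(W)^*$. But $\alpha_\rho\frown z'\in H(W'\cap\rho)=0$ for all of them, contrary to (a) for $W'$.

So proper subsets of $W$ have reduced homology only in degree $k$ (if non-empty), and $Y$ only in degrees $k$ and $2k$. For a face $\tau$, (a) gives $H(W-\tau)=H(\tau)^\perp=H(W)$. Let $\sigma$ be a non-empty face of $Y$. By (MV), the inclusion $N[W-\sigma]\to K(W,\sigma)$ is a homology isomorphism. Therefore the reduced homology of $\lk_Y\sigma$ is a copy of $H_{2k}(Y)$ in degree $2k-|\sigma|$. Taking $\sigma$ maximal gives $\dim H_{2k}(Y)=1$, and (b) follows.

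(c) The first statement was just shown. So the complement of a facet is not a face, and has at least $k+2$ vertices.

(d) By \eqref{eq:span} there is a missing face $\rho\ni y$. By (c) and \eqref{eq:span}, $H(W)$ is spanned by the missing faces through $y$ in $(W-\rho)+y$. One of them is not orthogonal to $[\rho]$.

(e) The complex $N[W-y]$ is a connected homology $2k$-manifold with boundary, so its dual graph is connected. It is not a cone, as $H(W-y)\neq0$. Hence some facet through $t$ is adjacent to a facet avoiding $t$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $W=C\sqcup U$ be a core, with $U\neq\emptyset$ and $H(C)\neq0$.
\begin{enumerate}[{\rm (a)}]
\item For any vertex $y\notin U$, there is $A\subseteq C-y$ with $H(A\cup U)\cap H(C)\neq H(A)$.
\item Suppose that $|U|\geq2$, and that $H(A\cup U')\cap H(C)=H(A)$ for all $A\subseteq C$ and $U'\subsetneq U$. Then $U$ is not a face, and $[\rho]\in H(U)$ for each missing face $\rho\subseteq W$ with $|\rho\cap U|\geq2$.
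\end{enumerate}
\end{lemma}

\begin{proof}
Fix $u\in U$, and recall that $H(U)=H(C)^\perp$.

(a) Suppose not. The case $A=\emptyset$ gives $H(W)=H(U)\oplus H(C)$. Hence $H(A\cup U)=H(U)\oplus H(A)$ for all $A\subseteq C-y$. If $\rho\subseteq W-y$ is a missing face through $u$, then $\rho\cap C$ is a face, and so $[\rho]\in H(U)$. These classes span $H(W-y)=H(W)$. Thus $H(C)=0$, a contradiction.

(b) Take $U'=U-u$ and pass to orthogonal complements. This gives $H(B\cup U)=H(B+u)+H(U)$ for all $B\subseteq C$. For $B=\rho\cap C$ the set $B+u$ is a face, and so $[\rho]\in H(U)$.

If $U$ were a face, then $H(C)=H(W)$, and $U'=\{u\}$ would give $H(A+u)=H(A)$ for all $A\subseteq C$. Then no missing face in $C+u$ would contain $u$, and \eqref{eq:span} would force $H(C)=0$.
\end{proof}

Call a set $P$ disjoint from a core $W$ {\em inert for $W$} if $H(A\cup P)\cap H(W)=H(A)$ for all $A\subseteq W$. The following lemma is the key step.

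\begin{lemma}\label{lem:key}
Let $W_1,\dots,W_r$ $(r\geq1)$ be distinct cores in a set $Z$, and put $P_i=Z-W_i$. Suppose that non-zero classes $z_i\in H_{2k}(N[W_i])$ have sum zero in $H_{2k}(N)$, and that every proper subset of $P_i$ is inert for $W_i$. Then at least two of the $P_i$ are singletons.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:core}, $r\geq2$ and no $P_i$ is empty. Let $\langle\,,\rangle_i$ be the form defined by $z_i$. For a missing face $\rho\subseteq W_i$ and $u\in P_i$, we have $H(Z-\rho-u)\cap H(W_i)=H(W_i-\rho)$. So $\langle[\rho],\cdot\,\rangle_i$ extends to a form $\alpha=\alpha_i(\rho,u)$ vanishing on $H(Z-\rho-u)$. By \eqref{eq:cap}, it satisfies
\begin{equation}\label{eq:alpha}
\alpha\frown z_i=[\rho],\qquad \alpha\frown z_j\in H(W_j\cap(\rho+u))\ \text{ for all }j,\qquad \sum_j\alpha\frown z_j=0.
\end{equation}

{\em Step $1$.} Suppose that $i\neq j$ and $C=W_i\cap W_j$ is not a face. By Lemma \ref{lem:split}\,(a), applied to $W_j$, the set $W_j-W_i$ is not inert for $W_i$. Hence it equals $P_i$, and so $P_i\subseteq W_j$. If $|P_i|\geq2$, then Lemma \ref{lem:split}\,(b) applies to $W_j=C\sqcup P_i$.

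{\em Step $2$.} We claim that $W_i\cap W_j$ is a face whenever $i\neq j$ and $|P_i|,|P_j|\geq2$. Suppose that this fails, say for the indices 1 and 2. By Step 1, $P_1\subseteq W_2$ and $P_2\subseteq W_1$ are non-faces. Choose a missing face $\rho\subseteq P_2$ and $u\in P_1$. Then $\alpha_1(\rho,u)\frown z_2\in H(\{u\})=0$, so \eqref{eq:alpha} forces $r\geq3$.

The core $W_3$ lies in $Z=W_1\cup W_2$ and is not a union of two faces. So it meets one of $W_1$, $W_2$ in a non-face. By Step 1 it contains one of the non-faces $P_1$, $P_2$. Then it meets the other core in a non-face too, and so contains both $P_1$ and $P_2$.

By \eqref{eq:span} there is a missing face $\rho'$ with $u\in\rho'\subseteq\rho+u$. It has $k+1\geq2$ vertices in $P_2$. Lemma \ref{lem:split}\,(b), applied to $W_3$ with $U=P_2$, gives $[\rho']\in H(P_2)\subseteq H(W_1)$. As $\{u\}$ is inert for $W_1$, we get $[\rho']\in H(\rho'-u)=0$. This contradiction proves the claim.

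{\em Step $3$.} Assume now that at most one $P_i$ is a singleton. Let $y$ be its element if there is one, and any vertex of $W_1$ otherwise. The set $I=\{i:y\in W_i\}$ is non-empty, and $|P_i|\geq2$ for $i\in I$. By Step 2, the cores $W_i$, $i\in I$, meet pairwise in faces. So two of them have no common missing face, and have at most $2k+1$ common vertices. We claim:

\medskip\noindent
$(*)$ {\em Let $i\in I$, let $\rho,\rho'$ be a linked pair at $y$ in $W_i$, and let $x\neq x'$ be in $P_i$. Then some $W_j$, $j\in I-i$, has a linked pair $\bar\rho,\bar\rho'$ at $y$ with $x\in\bar\rho\subseteq\rho+x$ and $x'\in\bar\rho'\subseteq\rho'+x'$.}

\medskip
Indeed, let $\alpha=\alpha_i(\rho,x)$ and $\alpha'=\alpha_i(\rho',x')$. Then
\[
\sum_j\langle\alpha\frown z_j,\alpha'\frown z_j\rangle_j=\alpha\Big(\sum_j\alpha'\frown z_j\Big)=0.
\]
The $i$th term is non-zero, and hence so is a term with $j\neq i$. By \eqref{eq:alpha}, $W_j$ contains non-orthogonal missing faces $\bar\rho\subseteq\rho+x$ and $\bar\rho'\subseteq\rho'+x'$. Disjoint missing faces are orthogonal, so $\bar\rho\cap\bar\rho'=\{y\}$ and $j\in I$. Neither of them lies in $W_i$, which proves $(*)$.

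{\em Step $4$.} We may assume $1\in I$. Apply $(*)$ to a linked pair at $y$ in $W_1$ and to distinct $u,u'\in P_1$. We get a core, say $W_2$, with a linked pair $\tau+y+u$, $\tau'+y+u'$, where $\tau$ and $\tau'$ are disjoint $k$-subsets of $W_1$. So $\varphi=W_1\cap W_2$ equals $(\tau\cup\tau')+y$. The link of $\tau+y$ in $N[W_1]$ has the homology of $S^{k-1}$. It therefore has a vertex $x$ outside the face $\tau'$, and $x\in W_1-\varphi\subseteq P_2$.

Since $|W_1|\geq3k+3$, there are at least $k+1$ vertices $x'\in W_1-\varphi-x$. For each of them, apply $(*)$ to the above pair in $W_2$ and to $x,x'$. The resulting $\bar\rho$ contains $y$ and $x$, and it does not equal the face $\tau+y+x$. So
\[
\bar\rho=(\tau-t)+y+u+x\quad\text{for some }t\in\tau.
\]
There are only $k$ values of $t$. Hence two vertices $x',x''$ give the same $\bar\rho$, and thus the same $j\in I$. Here $j\neq1$, because $u\in W_j$. Now $W_j\cap W_1$ contains the $k+1$ vertices of $(\tau-t)+y+x$, at least $k-1$ vertices of $\tau'$, and $x',x''$. This makes $2k+2$ vertices, a contradiction.
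\end{proof}

A set $D$ containing a core $W$ is an {\em inflation} of $W$ if there is a map $\pi:D\to W$, fixing $W$, such that $A\subseteq D$ is a face exactly when $\pi(A)$ is a face. Then $\pi:N[A]\to N[\pi(A)]$ is a homotopy equivalence, and $\pi$ is contiguous to the identity of $N[D]$. So $H(A)=H(\pi(A))$ for $A\subseteq D$. The cores in $D$ are the transversals of the fibres of $\pi$, and their fundamental classes are proportional in $H_{2k}(N)$. For a core $W\subseteq Z$, put
\[
D_Z(W)=W\cup\{v\in Z-W: W-y+v\text{ is a core for some }y\in W\}.
\]
For $k=1$, the next theorem is in the spirit of the blow-ups of Frankl and F\"uredi \cite{FF} and of the twin-and-clique-cutset decompositions in \cite{BPV}.

\begin{theorem}\label{theo:structure}
Let $W\subseteq Z\subseteq V(N)$, where $W$ is a core, and let $D=D_Z(W)$. Then
\begin{enumerate}[{\rm (a)}]
\item $D$ is an inflation of $W$, and
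\item $H(A)\cap H(W)=H(A\cap D)$ for all $A\subseteq Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $|Z|$, for all cores at once.

(a) By induction we may assume $D=Z\neq W$. For each $v\in Z-W$, choose $\pi(v)=y\in W$ such that $W_v=W-y+v$ is a core, and let $\pi$ fix $W$. In $N[W]$ and in $N[W_v]$, the link of the vertex outside $W-y$ is the boundary of $N[W-y]$. So $\pi:N[W_v]\to N[W]$ is an isomorphism. It induces the identity on $H(W_v)=H(W-y)=H(W)$.

Let $F$ be the union of the fibres of $\pi$ with more than one element. We first show:
\begin{equation}\label{eq:proper}
\text{if $F\not\subseteq A\subseteq Z$, then $A$ is a face if and only if $\pi(A)$ is a face.}
\end{equation}
If $A$ omits some $v\in Z-W$, this is the induction hypothesis for $W\subseteq Z-v$. So let $A$ omit $y=\pi(v)$, where $v\in Z-W$. By induction, $D'=D_{Z-y}(W_v)$ is an inflation of $W_v$, say by $\pi'$. It suffices to show that each $v'\in Z-W-v$ lies in $D'$ and has $\pi\pi'(v')=\pi(v')$.

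Put $t=\pi(v')$. By induction, $W+v'$ is an inflation of $W$. By \eqref{eq:span} there is a missing face $\rho\ni t$ with $\rho-t\subseteq W-y$. Then $H(\rho-t+v')=H(\rho)$ is a non-zero subspace of $H(W_v)$. So $v'\in D'$, by (b) for $Z-y$.

Put $t'=\pi\pi'(v')$. For $B\subseteq W-y$, each of $B+t$ and $B+t'$ is a face if and only if $B+v'$ is. Suppose $t\neq t'$. By the symmetry of this property we may assume $t\neq y$. Take $\eta$ and $s$ as in Lemma \ref{lem:core}\,(e). The property then fails for $B=\eta$ if $t'\notin\eta+s$, and for $B=\eta+s$ otherwise. So $t=t'$, and \eqref{eq:proper} follows.

Let $J=\{A\subseteq Z:\pi(A)\in N\}$. By \eqref{eq:proper}, $N[Z]\subseteq J$, and each face of $J$ outside $N$ contains $F$. We must show that $N[Z]=J$, so we may assume that $\varphi=\pi(F)$ is a face. Choose a missing face $\rho\subseteq W-\varphi$.

No core in $Z$ contains two vertices $a,b$ of one fibre. Otherwise Lemma \ref{lem:core}\,(e) gives facets $\eta+a$ and $\eta+s$ of that core avoiding $b$, and \eqref{eq:proper} makes $\eta+b$ a third facet through $\eta$. By \eqref{eq:proper}, all transversals are cores, so they are the only cores in $Z$. They all contain $\rho$. Hence subsets of $Z$ not containing $\rho$ have no homology above degree $k$.

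Let $e=|Z-W|$, and let $c$ be the join of the simplex $F$ with the fundamental cycle of $\lk_{N[W]}\varphi$. This is a $(2k+e)$-chain of $J$, and $\partial c$ lies in $N[Z]$. We claim that $\partial c$ bounds in $N[Z]$. If $e\geq2$, this follows from Lemma \ref{lem:mv} with $\sigma=\rho$. If $e=1$, then $\partial c=\pm(z-z')$, where $z$ and $z'$ are fundamental cycles of $N[W]$ and $N[W_v]$ which correspond under $\pi$. Since $\pi$ induces the identity on $H(W)$, we have $\alpha\frown(z-z')=0$ for all $\alpha$. So the claim follows from Lemma \ref{lem:cap}.

The complex $J$ has dimension $2k+e$ and is homotopy equivalent to $N[W]$. It thus has no non-zero $(2k+e)$-cycle, and $c$ is its only chain with boundary $\partial c$. Therefore $c$ lies in $N[Z]$, and $N[Z]=J$.

\smallskip
(b) Part (a) now holds for every core in $Z$. If $W'$ is a core in $D$, then it is a transversal, so $D\subseteq D_Z(W')$, and by symmetry $D=D_Z(W')$. Thus each core in $Z$ lies in exactly one of these inflations.

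Suppose that (b) fails for $A$. By induction, $A\cup W=Z$. The space $H(A)\cap H(W)$ strictly contains $H(A_1)$, where $A_1=\pi(A\cap D)$. So it is not orthogonal to some missing face $\rho\subseteq W-A_1$. As $H(W-\rho)=[\rho]^\perp$ and $A\cap\rho=\emptyset$, we get $H(W)\subseteq H(Z-\rho)$. Also $D-W\subseteq A$, so the fibres over $\rho$ are singletons, and every core in $D$ contains $\rho$.

Let $z_1$ generate $H_{2k}(N[W])$. Then $\alpha\frown z_1=0$ for each $\alpha$ vanishing on $H(Z-\rho)$. By Lemma \ref{lem:cap}, the image of $z_1$ in $H_{2k}(N[Z])$ is a sum of classes of cores not containing $\rho$. Collect the terms belonging to the same inflation. We obtain cores $W_1=W,W_2,\dots,W_r$ with distinct inflations $D_i=D_Z(W_i)$, and non-zero classes $z_i\in H_{2k}(N[W_i])$ whose sum in $H_{2k}(N)$ is zero.

We claim that $D_i=W_i$ for all $i$. Suppose $v\in D_i-W_i$, and let $\pi_i:D_i\to W_i$ be the projection. By induction,
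\begin{equation}\label{eq:ind}
H(B)\cap H(W_i)=H(B\cap D_i)\quad\text{for all }B\subseteq Z-v.
\end{equation}
Choose a missing face $\rho_i\subseteq W_i$ through $\pi_i(v)$, and put $E=\pi_i^{-1}(\rho_i)$. By \eqref{eq:ind}, some $\alpha$ vanishes on $H(Z-E)$ but not on $H(W_i)$. Then $\alpha\frown z_i\neq0$, and so $\alpha\frown z_j\neq0$ for some $j\neq i$. By \eqref{eq:cap}, the set $C=W_j\cap D_i$ has $H(C)\neq0$. Moreover $U=W_j-C$ is non-empty, and $H(C)\subseteq H(W_i)$. So \eqref{eq:ind} gives $H(B\cup U)\cap H(C)=H(B)$ for all $B\subseteq C-v$. This contradicts Lemma \ref{lem:split}\,(a), and proves the claim.

By the claim and induction, every proper subset of $Z-W_i$ is inert for $W_i$. By Lemma \ref{lem:key}, two of the sets $Z-W_i$ are singletons. The two corresponding cores then differ in a single vertex, contrary to the claim.
\end{proof}

For an $\FF$-orientable closed homology $d$-manifold $M$ with vertex set $V$, we use Lefschetz duality in the form $H_i(M,M[V-A])\cong H^{d-i}(M[A])$. With the exact sequence of the pair, it shows that $H_j(M[V-A])\to H_j(M)$ is injective if and only if $H_{d-1-j}(M[A])\to H_{d-1-j}(M)$ is injective.

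\begin{proof}[Proof of Theorem $\ref{theo:main}$]
Put $V=V(M)$ and $m=d-k\geq2k$. First let $M$ be $\FF$-tight. For a vertex $x$, the map $H_d(M)\to H_d(M,M[V-x])\cong\FF$ is onto, so $M$ is $\FF$-orientable. A missing face with $j+2$ vertices forces $H_j(M)\neq0$. So each missing face has at most $k+2$ or at least $m+2$ vertices. Under the hypothesis of (b), $M$ is also $(k+1)$-neighbourly.

As in \cite{MN}, let $N$ be the complex on $V$ whose missing faces are those of $M$ with at most $k+2$ vertices. Then $M\subseteq N$, and the two complexes have the same $m$-skeleton. Hence $N$ satisfies (N1)--(N3).

We claim that $N$ has no core. If $d>3k$, this is clear, because $H_{2k}(N[A])=H_{2k}(M[A])=0$ for all $A$. Let $d=3k$, and suppose that $W$ is a core. Its fundamental class $z$ lies in $H_{2k}(M)$, so $z=\gamma\frown[M]$ for some $\gamma\in H^k(M)=H^k(N)$. Let $\pi:D_V(W)\to W$ be the projection. Take a missing face $\rho\subseteq W$, and put $E=\pi^{-1}(\rho)$.

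By Theorem \ref{theo:structure}, $H(V-E)\cap H(W)=H(W-\rho)\neq H(W)$. So some $\alpha$ vanishes on $H(V-E)$ and has $\alpha\frown z\neq0$. As in \eqref{eq:cap}, the class $z'=\alpha\frown[M]$ comes from $H_{2k}(M[E])$. But $N[E]\simeq S^k$, so $z'$ is zero in $H_{2k}(N)$. Thus $\alpha\frown z=\pm\gamma\frown z'=0$ in $H_k(N)$, a contradiction.

Consequently no induced subcomplex of $N$ has homology above degree $k$, and $N$ is $\FF$-tight. It remains to determine its links. Let $\tau$ be a non-empty face of $N$, and consider the map
\begin{equation}\label{eq:rel}
H_i(M,M[V-\tau])\longrightarrow H_i(N,N[V-\tau]).
\end{equation}
It is an isomorphism for $i\leq k$, and its target vanishes for $i>k$. Its source is $H^{d-i}(M[\tau])$. This is zero for $k<i<d$, since $M[\tau]$ contains the $m$-skeleton of the simplex $\tau$. For $i=d$ the source is spanned by $[M]$.

Let $\sigma$ be a non-empty face of $M$. For $\emptyset\neq\tau\subseteq\sigma$, the complex $M[\tau]$ is a simplex, so the target of \eqref{eq:rel} is zero for all $i$. By (MV), $H_*(N,K(V,\sigma))=0$. Thus $\lk_N\sigma$ is acyclic.

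Next let $\sigma\in N\setminus M$. For $\emptyset\neq\tau\subseteq\sigma$, put $L_\tau=M\cup N[V-\tau]$. By \eqref{eq:rel} and the sequence of the triple $(N,L_\tau,N[V-\tau])$, the space $H_i(N,L_\tau)$ is zero for $i\neq d+1$. For $i=d+1$ it is isomorphic to $\FF[M]$, naturally in $\tau$. So all inclusions $L_\sigma\to L_\tau$ are homology isomorphisms. By (MV), so is the inclusion of $L_\sigma$ in $\bigcup_{y\in\sigma}L_{\{y\}}=K(V,\sigma)$. Thus $\lk_N\sigma$ has the homology of $S^{d+1-|\sigma|}$.

In particular, maximal faces of $N$ have dimension $d+1$. So $N$ is a homology $(d+1)$-manifold with boundary $M$. It is $k$-stacked because it has the same $m$-skeleton as $M$. This proves the ``only if'' parts.

Conversely, let $M=\partial\Delta$ be $\FF$-orientable, with $\Delta$ $k$-stacked. If $\Delta$ is $\FF$-tight, then $H_j(M[A])\to H_j(M)$ is injective for $j<m$, as the $m$-skeletons agree. Duality gives injectivity for the remaining $j$. This proves (a).

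For (b), it suffices to show that $\Delta$ is $\FF$-tight if it is $(k+1)$-neighbourly. A vertex link $L$ of $\Delta$ is an acyclic homology $d$-manifold whose interior faces have dimension $\geq m$. For a partition $V(L)=A\sqcup B$ and $j\geq k$, duality gives
\[
\widetilde H_j(L[A])\cong H^{d-1-j}(L[B],(\partial L)[B])=0.
\]
So adding a vertex to an induced subcomplex of $\Delta$ is injective on $H_j$ for $j\geq k$. Below degree $k$, non-empty induced subcomplexes have no reduced homology. Hence $\Delta$ is $\FF$-tight.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{coro:cup}$]
Classes of degree $\leq k$ are restrictions of classes on the complex $N$ above, which has no cohomology above degree $k$. For $\mathbb{CP}^3$ and $\mathbb{HP}^3$, take $k=2$ and $k=4$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{coro:number}$]
Let $M=\partial\Delta$ with $\Delta$ $k$-stacked. By \cite[Theorem 3.1]{MN}, $h''_{k+1}(\Delta)=0$. As $\Delta$ has no reduced homology below degree $k$, this says that $h_{k+1}(\Delta)=\binom{d+2}{k+1}\beta_k(\Delta)$. Since $\Delta$ is $(k+1)$-neighbourly, $h_{k+1}(\Delta)$ is the left side of \eqref{eq:number}. Finally, $\beta_k(\Delta)=\beta_k(M)$.
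\end{proof}

\begin{proof}[Proof of Theorem $\ref{theo:product}$]
Put $V=V(M)$, $d=k+m$ and $e=m-k$. If $m\geq2k$, then Corollary \ref{coro:number} gives $f_0(M)=k+2m+4$. So let $m<2k$. By tightness, missing faces have $k+2$ or $m+2$ vertices. By tightness and duality,
\begin{equation}\label{eq:dual}
H_m(M[A])\neq0\quad\text{if and only if}\quad H_k(M[V-A])=0.
\end{equation}
Fix a facet $\varphi$. By \eqref{eq:dual}, there is a minimal set $W\subseteq V-\varphi$ with $H_m(M[W])\neq0$. Put $Q=V-W$, so that $\varphi\subseteq Q$ and $H_k(M[Q])=0$.

Suppose that $W$ is a missing face. Then $|W|=m+2$, and $H_m(M[Q])\neq0$ by \eqref{eq:dual}. So $|Q|\geq d+2$. All subsets of $Q$ with at most $m+1$ vertices are faces. If $|Q|\geq d+3$, then $M$ contains the join of an $(e-1)$-simplex with the $k$-skeleton of a $(2k+2)$-simplex. This join is a cone, so it would embed in $\mathbb R^d$. But its deleted join is $S^{e-1}*S^{2k+1}=S^{d+1}$, which excludes such an embedding by the van Kampen--Flores argument \cite[Chapter 5]{Ma}. So $|Q|=d+2$ and $f_0(M)=k+2m+4$, contrary to the hypothesis.

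Hence $W$ properly contains a missing face, which has $k+2$ vertices by minimality. So $H_k(M[W])\neq0$, and $H_m(M[Q])=0$ by \eqref{eq:dual}. Thus $Q$ contains no missing face, and $Q=\varphi$.

Consider the Alexander dual $\Gamma=\{\sigma\subseteq W:W-\sigma\notin M\}$. It satisfies
\[
\widetilde H_i(\lk_\Gamma\sigma)\cong\widetilde H^{|W|-|\sigma|-i-3}(M[W-\sigma]).
\]
For non-empty $\sigma\in\Gamma$, the reduced homology of $M[W-\sigma]$ is one copy of $\FF$, in degree $k$. So $\Gamma$ is a closed homology manifold of dimension $n=|W|-k-3$. Its reduced homology is one copy of $\FF$ in each of the degrees $n$ and $n-e\geq0$. For each vertex $y$ of $\Gamma$, the map $H_n(\Gamma)\to\widetilde H_{n-1}(\lk_\Gamma y)$ corresponds to the surjection $H^k(M[W])\to H^k(M[W-y])$. So all components of $\Gamma$ are $\FF$-orientable, and hence $\Gamma$ is connected.

Poincar\'e duality now gives $n=2e$, and shows that a generator $x\in H^e(\Gamma)$ has $x^2\neq0$. Therefore
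\[
f_0(M)=|\varphi|+|W|=(d+1)+(2e+k+3)=3m+4.
\]
If ${\rm char}(\FF)\neq2$, then $x^2\neq0$ forces $e$ to be even. If ${\rm char}(\FF)=2$, we may take $\FF=\ZZ_2$, and then $\Sq^ex\neq0$. Now $\Gamma$ is homotopy equivalent to the complement of $M[W]$ in the boundary of the simplex on $W$. Under Alexander duality, $\Sq^e$ corresponds to its conjugate $\chi(\Sq^e)$ \cite{Th}. The difference $\chi(\Sq^e)-\Sq^e$ is a sum of products of lower squares, so it vanishes on $H^k(M[W])$. Hence $\Sq^e$ is non-zero on $H^k(M[W])$. Since $H^k(M)\to H^k(M[W])$ is onto, (i) follows.
\end{proof}

\end{document}
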